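# Asymptotic Expansions and Sum Rules for QCD Propagators with Any Number of Flavors

Claude

*Autonomous unpublished manuscript*

## Abstract

In linear covariant gauges, the integral of the gluon spectral function is known to equal $\alpha/\alpha_0$ for at most nine flavors. This sum rule is extended to every asymptotically free number of flavors in QCD. The spectral integral is summed with an explicit, bounded weight which tends to one and is fixed by a single ratio of one-loop coefficients. The weight can be chosen so that the error falls faster than any prescribed inverse power of the logarithm of the cutoff. Superconvergence relations are also obtained for the quark and ghost propagators in the cases where their spectral integrals diverge. With broken chiral symmetry, the scalar quark spectral function is shown to have a vanishing first moment.

The derivation uses the spectral condition and weak coupling expansions at Euclidean momenta only. The customary assumption about complex and timelike momenta is not needed, and an example shows that it does not follow from the others. A logarithmic bound suffices to extend the expansions, to all orders, to all directions off the cut.

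## 1 Introduction

Asymptotic freedom determines a propagator at large momenta, and analyticity turns this information into conditions on its entire spectrum. The best known example is the superconvergence relation of Oehme and Zimmermann for the gluon in the Landau gauge [1]. It was generalized to linear covariant gauges by Oehme and Xu [2], and Xu has given a joint treatment of gluon, quark and ghost propagators [3]. For the gluon, the result is

$$
\int_{-0}^\infty ds\,\rho(s)=\frac{\alpha}{\alpha_0},\qquad N_F<\tfrac{13}{4}N_C ,
$$

where $\alpha$ is the gauge parameter and $\alpha_0$ a ratio of one-loop coefficients.

In QCD, these papers leave three cases without a sum rule: the gluon for $10\le N_F\le16$, the vector part of the quark propagator for $N_F\le9$, $\alpha>0$, and the ghost for $N_F\le2$, $\alpha>0$. They also assume that perturbation theory is valid at complex and timelike momenta. Later work has covered non-linear gauges [4] and complex poles [5], under the same restriction on $N_F$. For theories with a Banks–Zaks fixed point, the spectral integrals were found to vanish or diverge, except at special values of $\alpha$ [6]. Sum rules for the zeroth moments of the quark spectral functions are used in [7].

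In this paper we obtain exact sum rules in all three remaining cases, and a second superconvergence relation for the scalar part of the quark propagator. We derive these and the earlier sum rules without the assumption on non-Euclidean momenta, and with arbitrarily high logarithmic accuracy.

Several ingredients are taken from earlier work. The first terms of the expansions are those of [2,3], where the constant $\alpha/\alpha_0$ already appears as a subleading term for $N_F\ge10$. Huang and Lissia [8], studying thermal correlators, noted that a logarithmically divergent spectral integral has a finite part. They assumed an asymptotic form of the spectral function and gave no sum rule for the divergent case. Our weights come from Richardson extrapolation [9], applied in the logarithm of the cutoff. The continuation of Euclidean error bounds to complex rays has been studied for power expansions in [10].

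We consider $SU(N_C)$ with $N_F<\frac{11}{2}N_C$ massless flavors, and use the conventions of [3]. The transverse gluon structure function is $D(k^2)$, and $R=-k^2D$. The quark propagator is proportional to $A+B\,\gamma\cdot k$, with $T=-k^2B$; here $A$ includes a factor $\sqrt{-k^2}$ which is split off in [3]. For the ghost, $R_c=-k^2D_c$. The functions $R$, $T$ and $R_c$ equal one at $k^2=-\mu^2$.

As in [1–3], the results rest on general assumptions about the exact theory. We use the following two.

**(I) Spectral condition.** Each structure function $F$ has a representation

$$
F(k^2)=P(k^2)+\int_{-0}^\infty ds\,\frac{\rho(s)}{s-k^2}\left(\frac{k^2+\mu^2}{s+\mu^2}\right)^{r},\tag{1}
$$

with a polynomial $P$, a finite $r$, and a real tempered distribution $\rho$ of arbitrary sign.

**(II) Euclidean weak coupling limit.** The functions $\beta(g^2)/g^4$ and $\gamma(g^2,\alpha)/g^2$, the latter for each of the three fields, are smooth up to $g^2=0$, where they take their one-loop values. They are defined at the Euclidean normalization point. No convergence of the perturbation series is assumed.

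For the function $A$ we need in addition the leading term of the operator product expansion, which is stated in Section 3.

## 2 Gluon Propagator

We first derive the Euclidean expansion to all orders and identify its constant term. We then express a regulated spectral integral through Euclidean values of the propagator, and show that it has an expansion with the same constant term. The sum rules result from eliminating the other terms.

### 2.1 Renormalization group equation

Put $k^2=-Q^2$ and $L=\ln(Q^2/\mu^2)$, and write $a=\bar g^2$ for the running coupling. Then [3]

$$
\frac{da}{dL}=\beta(a),\qquad \frac{d\ln R}{dL}=\gamma(a,\bar\alpha),\qquad \bar\alpha=\frac{\alpha}{R}.\tag{2}
$$

Here $\beta=\beta_0a^2+\beta_1a^3+\cdots$ and $\gamma=(\gamma_{00}+\gamma_{01}\bar\alpha)a+\cdots$, with

$$
16\pi^2\beta_0=-\frac{11N_C-2N_F}{3},\qquad 16\pi^2\gamma_{00}=-\frac{13N_C-4N_F}{6},\qquad 16\pi^2\gamma_{01}=\frac{N_C}{2}.\tag{3}
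$$

We define

$$
\xi=\frac{\gamma_{00}}{\beta_0}=\frac{13N_C-4N_F}{22N_C-4N_F}<1,\qquad \alpha_0=-\frac{\gamma_{00}}{\gamma_{01}}=\frac{3\xi}{1-\xi},\qquad \nu=|\xi|.\tag{4}
$$

If $1-\xi$ is an integer $j$, then $9N_C=2j(11N_C-2N_F)$. This forces $N_C$ to be even, and then to be divisible by four. In particular, $\xi$ is never an integer in QCD. We assume $\xi\ne0$ throughout.

By (II), the function $G(a,\bar\alpha)=a\gamma/\beta$ is smooth, and

$$
a\frac{d\bar\alpha}{da}=-\bar\alpha\,G(a,\bar\alpha),\qquad G(0,\bar\alpha)=\xi\left(1-\frac{\bar\alpha}{\alpha_0}\right).\tag{5}
$$

### 2.2 Asymptotic limits and expansions

With $\tau=-\ln a$, Eq. (5) reads

$$
\frac{d\bar\alpha}{d\tau}=\frac{1-\xi}{3}\,\bar\alpha(\alpha_0-\bar\alpha)+O(a)\,\bar\alpha .
$$

We admit $\alpha\ge0$ for $\xi>0$, and $\alpha>\alpha_0$ for $\xi<0$. For given $\alpha$, we take $g^2$ sufficiently small. Then $\bar\alpha\to\alpha_*$ for $L\to\infty$, where

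$$
\alpha_*=\begin{cases}\alpha_0&\text{for }\xi>0,\ \alpha>0,\\ 0&\text{for }\xi<0\text{ or }\alpha=0.\end{cases}\tag{6}
$$

For $\alpha=0$ we have $\bar\alpha\equiv0$. Otherwise, choose a compact interval in the one-loop basin of $\alpha_*$ which contains $\alpha$ and $\alpha_*$ in its interior. For small $g^2$ the flow points inward at its ends. Outside any neighborhood of $\alpha_*$ the one-loop term is bounded away from zero, while the correction tends to zero. The solution therefore enters that neighborhood and stays there.

For $\alpha\neq0$, the difference $x=\bar\alpha-\alpha_*$ satisfies

$$
a\frac{dx}{da}=\nu x+H(a,x),\tag{7}
$$

with a smooth function $H$. We have $H=O(a)+O(x^2)$ for $0<\xi<1$, and $H=O(ax)+O(x^2)$ for $\xi<0$. Since $x\to0$, Gronwall's inequality gives $x=O(a^{\nu-\epsilon})$ for every $\epsilon>0$. In both cases $H$ then vanishes with a power of $a$ greater than $\nu$, so that

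$$
x=a^\nu\left[C+\int_0^a\frac{da'}{a'^{\,1+\nu}}\,H(a',x(a'))\right].\tag{8}
$$

In particular, $\partial H/\partial x=O(a^\delta)$ with $\delta=\min(1,\nu)$.

Suppose that $x$ is a finite sum of powers $a^{m+n\nu}$ up to an error $O(a^\sigma)$. By Taylor's formula, $H$ is such a sum up to $O(a^{\sigma+\delta})$, and all its exponents exceed $\nu$. Equation (8) then reduces the error in $x$ to $O(a^{\sigma+\delta})$, without producing logarithms. By induction,

$$
\bar\alpha\simeq\alpha_*+{\sum}'\,x_{mn}\,a^{m+n\nu},\tag{9}
$$

where the sum runs over integers $m,n\ge0$ with $(m,n)\ne(0,0)$.

Now let $\Phi$ be any of the functions $R$, $T$, $R_c$, with anomalous dimension $\gamma_{\Phi0}(\bar\alpha)\,a+\cdots$. Inserting (9) into its renormalization group equation and integrating, we obtain

$$
\Phi\simeq C_\Phi\,a^{e_0}\left(1+{\sum}'\,\phi_{mn}\,a^{m+n\nu}\right),\qquad e_0=\frac{\gamma_{\Phi0}(\alpha_*)}{\beta_0},\qquad C_\Phi>0.\tag{10}
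$$

Only the terms with $n=0$ occur for $\alpha=0$. We apply this to the gluon.

$\boldsymbol{\xi>0}$: For $\alpha>0$ we have $R=\alpha/\bar\alpha\to\alpha/\alpha_0$. For $\alpha=0$ we have $R=O(a^\xi)$. In both cases $R$ is a series in $a^{m+n\nu}$ with constant term $\alpha/\alpha_0$.

$\boldsymbol{\xi<0}$: Here $e_0=\xi$, and $R$ grows. Let $R_0$ be the Landau gauge function for the same $g^2$ and $\mu^2$. It is $a^\xi$ times a power series in $a$. Write $G(a,\bar\alpha)-G(a,0)=\bar\alpha\,G_1(a,\bar\alpha)$, where $G_1$ is smooth and $G_1(0,\bar\alpha)=\nu/\alpha_0$. Because $\bar\alpha R=\alpha$,

$$
a\frac{d}{da}\frac{R}{R_0}=\frac{\alpha\,G_1(a,\bar\alpha)}{R_0}.\tag{11}
$$

The right hand side is $O(a^\nu)$, so $R/R_0$ has a limit $c$, and

$$
R=cR_0+X,\qquad X=\alpha R_0(a)\int_0^a\frac{da'}{a'}\frac{G_1}{R_0}\simeq\frac{\alpha}{\alpha_0}+\sum_{m\ge1,\,n\ge0}X_{mn}\,a^{m+n\nu}.\tag{12}
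$$

All growing terms are thus proportional to those of the Landau gauge. If $\xi$ is not an integer, $R_0$ has no constant term, and the constant term of $R$ is again $\alpha/\alpha_0$.

It remains to express $a$ through $L$. Equation (2) gives $L=-1/(\beta_0a)-(\beta_1/\beta_0^2)\ln a$, up to a smooth function of $a$. Inversion yields

$$
a\simeq\frac{1}{-\beta_0L}\Big[1+\sum_{j\ge1}L^{-j}\,b_j(\ln L)\Big],\tag{13}
$$

with polynomials $b_j$ of degree at most $j$. Hence

$$
\Phi\simeq\sum_{m,n\ge0}L^{-(e_0+m+n\nu)}\,c_{mn}(\ln L),\qquad \deg c_{mn}\le m.\tag{14}
$$

The derivative $d\Phi/dL$ is $\Phi$ times $a$ times a smooth function of $(a,\bar\alpha)$. It therefore has an expansion of the same form, with $m\ge1$ only. We say that a function with these two properties is *of type* $e_0$, whether or not its first coefficient vanishes. We call the type *regular* if

$$
e_0+m+n\nu\neq0\qquad\text{for all } m\ge1,\ n\ge0.\tag{15}
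$$

For a regular type, the exponent zero can occur only with $m=0$. It then carries no logarithm and is not affected by the substitution (13). We denote this constant term by $\Phi_{\rm c}$, and set $\Phi_{\rm c}=0$ if it is absent.

For non-integer $\xi$, we have shown that $R$ is of regular type $e_0=\min(\xi,0)$, with constant term $\alpha/\alpha_0$.

### 2.3 Spectral integrals

Let $F$ satisfy (I), and let $\Phi(L)=Q^2F(-Q^2)$ be of regular type $e_0$. With $\omega=\sqrt{s+\mu^2}$ and $\ell=\ln(\Lambda^2/\mu^2)$, define

$$
I(\ell)=\int_{-0}^\infty ds\,\rho(s)\,e^{-\omega/\Lambda}.\tag{16}
$$

This is the cutoff familiar from Euclidean time correlators. The integral exists for every tempered $\rho$. With $t=1/\Lambda$, we claim that

$$
I=\frac2\pi\int_0^\infty dp\;p\,F(-\mu^2-p^2)\,\sin pt.\tag{17}
$$

At $k^2=-\mu^2-p^2$, the kernel in (1) is $1/(\omega^2+p^2)$ plus a polynomial in $p^2$. Smear the right hand side of (17) with a test function of compact support in $t>0$. The sine transform of this function decreases rapidly, and all its odd moments vanish. For sufficiently large $r$, the $p$-integration can be carried out under the distribution $\rho$, and all polynomials drop out. The formula

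$$
\frac2\pi\int_0^\infty dp\,\frac{p\sin pt}{\omega^2+p^2}=e^{-\omega t}
$$

then proves (17) in the sense of distributions. One partial integration shows that the improper integral in (17) converges locally uniformly. Both sides are therefore continuous, and (17) holds pointwise.

Now put $p^2=\mu^2e^y$ and $E(y)=p^2F(-\mu^2-p^2)$. For $y\to-\infty$, both $E$ and $E'$ are $O(e^y)$. For $y\to+\infty$, they have the same expansions as $\Phi$ and $d\Phi/dL$, since $L=y+O(e^{-y})$ and $p^2/Q^2=1+O(e^{-y})$. Integrating (17) by parts, we find the exact relation

$$
I(\ell)=E(\ell)+\int_{-\infty}^\infty dy\,h(y)\,E'(\ell+y),\qquad h(y)=\frac2\pi\int_{e^{y/2}}^\infty\frac{\sin u}{u}\,du-\theta(-y).\tag{18}
$$

The kernel satisfies $|h(y)|\le \text{const}\cdot e^{-|y|/2}$, and $E'$ is polynomially bounded. The region $|y|>\ell/2$ thus gives an exponentially small contribution. For $|y|<\ell/2$, we insert the expansion of $E'$ and expand each term in powers of $y/\ell$. This raises $m$ and does not raise the degree in $\ln\ell$. The integral in (18) consequently contains only terms with $m\ge1$, and by (15) none of them has exponent zero.

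We conclude that *$I(\ell)$ has an expansion of the form (14), with the same constant term $\Phi_{\rm c}$.*

### 2.4 Sum rules

Fix $N\ge0$. Let $e$ run over the distinct non-zero numbers $e_0+m+n\nu\le N$, and define the polynomial

$$
W(z)=\prod_e\left(\frac{z-2^{-e}}{1-2^{-e}}\right)^{1+\lfloor e-e_0\rfloor}=\sum_jw_jz^j,\qquad W(1)=1.\tag{19}
$$

Let $z$ act on functions of $\ell$ by $f(\ell)\to f(2\ell)$. Applied to $\ell^{-e}$ times a polynomial in $\ln\ell$, the operator $z-2^{-e}$ lowers the degree of the polynomial. The other factors do not raise it. By (14), this degree is at most $\lfloor e-e_0\rfloor$. Hence $W$ annihilates every non-constant term with exponent up to $N$, preserves the constant, and leaves a remainder $o(\ell^{-N})$.

In terms of the weight

$$
K_\Lambda(s)=\sum_jw_j\exp\left(-\frac{\sqrt{s+\mu^2}}{\Lambda_j}\right),\qquad \Lambda_j=\mu\left(\frac{\Lambda}{\mu}\right)^{2^j},\tag{20}
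$$

we have therefore obtained

$$
\int_{-0}^\infty ds\,\rho(s)\,K_\Lambda(s)=\Phi_{\rm c}+o(\ell^{-N}).\tag{21}
$$

The weight is bounded uniformly in $\Lambda$, and it tends to one for every $s$. If $\rho$ has a convergent integral in the ordinary sense, Abel's theorem shows that the left hand side tends to that integral.

For the gluon we take $e_0=\min(\xi,0)$. This gives our main result. *For non-integer $\xi$, and hence for all $0\le N_F\le16$ in QCD, in all the gauges admitted in Section 2.2, and for every $N\geq0$,*

$$
\boxed{\ \int_{-0}^\infty ds\,\rho(s)\,K_\Lambda(s)=\frac{\alpha}{\alpha_0}+o\!\left(\ln^{-N}\frac{\Lambda}{\mu}\right).\ }\tag{22}
$$

The numbers $w_j$ depend only on $\xi$ and $N$. They involve neither the gauge parameter, nor the coupling, nor any higher-loop coefficient.

$\boldsymbol{\xi>0}$: With $N=0$ we have $W=1$, and (22) is the sum rule of [1–3] in Abel-summed form. It is approached in general like $\ell^{-\xi}$, which is $\ell^{-1/10}$ for nine flavors. The weights with $N>0$ remove these slowly decreasing terms.

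$\boldsymbol{\xi<0}$: If $N=0$ and there is only one negative exponent $e$, with $e>-1$, the weight is

$$
K^{(e)}_\Lambda(s)=\frac{2^{-e}\,e^{-\omega/\Lambda}-e^{-\mu\omega/\Lambda^2}}{2^{-e}-1}.\tag{23}
$$

With $e=\xi$, this covers $10\le N_F\le13$. For example, twelve flavors give $\xi=-\frac12$ and $\alpha_0=-1$, so that

$$
\lim_{\Lambda\to\infty}\int_{-0}^\infty ds\,\rho(s)\left[(2+\sqrt2)\,e^{-\omega/\Lambda}-(1+\sqrt2)\,e^{-\mu\omega/\Lambda^2}\right]=-\alpha.\tag{24}
$$

For $N_F=14,15,16$ we have $\xi=-\frac{17}{10},-\frac72,-\frac{25}{2}$, and (19) contains more factors. Setting $\alpha=0$ in (22) extends the Oehme–Zimmermann relation to all these theories.

For $\xi<0$ there is also a sum rule which needs no extrapolation. The function $X$ in (12) satisfies

$$
\frac{dX}{dL}=\gamma(a,0)\,X+\alpha\,\frac{\gamma(a,\bar\alpha)-\gamma(a,0)}{\bar\alpha},
$$

so it is of type zero. Applying (18) to it, we find

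$$
\int_{-0}^\infty ds\,\big[\rho(s;\alpha)-c\,\rho(s;0)\big]\,e^{-\omega/\Lambda}=\frac{\alpha}{\alpha_0}+O(1/\ell).\tag{25}
$$

The constant $c=\lim R/R_0$ is fixed by the Euclidean propagators, and it is the only value for which the integral stays finite. Equation (25) holds for every $\xi<0$, including integers.

Finally, suppose that (1) is supplemented by finitely many complex poles $Z_i/(z_i-k^2)$. Subtracting them changes $R$ by $-\sum_iZ_i+O(1/Q^2)$. The right hand side of (22) then becomes $\alpha/\alpha_0-\sum_iZ_i$. This extends the Landau gauge relation of [5] to general gauges and to $N_F\ge10$.

### 2.5 Complex directions

So far only Euclidean values of the propagator have been used. We now consider complex $L=\ln(-k^2/\mu^2)$, and assume that for each $\theta<\pi$ there is a number $b$ with

$$
|\Phi|\le|L|^b\qquad\text{for }|{\rm Im}\,L|\le\theta\text{ and large }{\rm Re}\,L.\tag{26}
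$$

This bound requires no weak coupling expansion at complex momenta.

Let $\Delta_M$ be $\Phi$ minus all terms of (14) with exponent at most $M$. It is $O(L^{-M})$ on the real axis. In the half-strip $0\le{\rm Im}\,L\le\theta$ it is $O(|L|^b)$, where we enlarge $b$ if necessary, independently of $M$. For $L=u+iv$, the analytic function

$$
\exp\left[M\ln L+\frac{i(M+b)}{\theta}\,(L\ln L-L)\right]
$$

has modulus $u^{M-(M+b)v/\theta}\,(1+o(1))$. Its product with $\Delta_M$ is bounded on the boundary of the half-strip and grows at most polynomially inside. By the Phragmén–Lindelöf theorem the product is bounded, so

$$
\Delta_M=O\big(u^{-M+(M+b)v/\theta}\big).
$$

For $v\le\theta'<\theta$, the exponent tends to $-\infty$ as $M\to\infty$. The lower half-strip follows by reflection. Thus (14) holds to all orders, uniformly in every closed sector which excludes the cut.

Some condition like (26) is necessary. Consider

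$$
\Delta=e^{-\ln^2w}\cos(w\ln^3w),\qquad w=2+2\ln\left(1+\sqrt{-k^2}/\mu\right).\tag{27}
$$

In the cut plane, ${\rm Re}\,w\ge2$ and $|{\rm Im}\,w|<\pi$. The function $\Delta$ is analytic there and grows more slowly than any power of $|k^2|$. On the Euclidean axis, it and all its derivatives fall faster than any power of $1/L$.

Add a small multiple of $\Delta$ to $R_0$, and restore the normalization by a constant factor. This changes $\gamma(g^2,0)$ by a function which vanishes with all derivatives at $g^2=0$. Assumptions (I) and (II) for the Landau gauge gluon are thus preserved, and so is the sum rule (22). Yet on every ray ${\rm Im}\,L=\varphi\ne0$,

$$
|\Delta|=\exp\big[(|\varphi|+o(1))\ln^3|L|\big]\to\infty .
$$

The asymptotic limits of [3] therefore do not follow from (I) and (II) in any non-Euclidean direction, although the sum rules do.

If one assumes that (14) holds uniformly up to the cut, as [3] does for the first terms, Cauchy's theorem gives

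$$
\int_{-0}^{\Lambda^2}ds\,\rho(s)=\frac1{2\pi}\int_{-\pi}^{\pi}d\varphi\;\Phi(\ell+i\varphi).\tag{28}
$$

The right hand side again has the form (14), with the same constant term. The exponentials in (20) may then be replaced by $\theta(\Lambda_j^2-s)$, and every sum rule with $W=1$ becomes an ordinary convergent integral. This includes (25).

## 3 Quark Propagator

Let $C_F=(N_C^2-1)/2N_C$ and $\eta=2C_F/N_C=1-N_C^{-2}$. The one-loop coefficient of the quark anomalous dimension is $C_F\alpha/16\pi^2$. By (10), the function $T$ is of type

$$
e_T=\begin{cases}-\eta\,\xi&\text{for }\alpha_*=\alpha_0,\\ 0&\text{for }\alpha_*=0.\end{cases}\tag{29}
$$

$\boldsymbol{\alpha_*=0}$: The function $T$ has a finite limit, and (21) reproduces the sum rule $\int ds\,\rho_B=T(\infty)$ of [2,3].

$\boldsymbol{\alpha_*=\alpha_0}$: Now $T$ grows, and the ordinary spectral integral diverges. The next exponents are $(1-\eta)\xi$ and $1-\eta\xi$, and both are positive. The type is therefore regular, and there is no constant term. We obtain the superconvergence relation

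$$
\lim_{\Lambda\to\infty}\int_{-0}^\infty ds\,\rho_B(s)\,K^{(-\eta\xi)}_\Lambda(s)=0\qquad(\xi>0,\ \alpha>0).\tag{30}
$$

We turn to the function $A$, and suppose that chiral symmetry is broken by a condensate $\langle\bar\psi\psi\rangle\ne0$. In [3], its weak coupling limit is described by an Ansatz proportional to a power of $g^2$. In the massless theory, however, $A$ vanishes in every order of perturbation theory. The operator of lowest dimension with the required chirality is $\bar\psi\psi$. Its coefficient at non-zero momentum begins at one loop, where it is proportional to $(3+\alpha)g^2$ [11]. We use this in the following form.

**(III)** At the normalization point,

$$
\mu^4A(-\mu^2)=g^2\,\langle\bar\psi\psi\rangle_\mu\,f(g^2,\alpha),
$$

where $f$ is smooth up to $g^2=0$. The anomalous dimension of $\bar\psi\psi$ satisfies (II) and has the one-loop coefficient $3C_F/16\pi^2$.

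As in [11], the renormalization group gives

$$
Q^4A(-Q^2)=T\;a\;\langle\bar\psi\psi\rangle_Q\;f(a,\bar\alpha).\tag{31}
$$

The running condensate has the form (10), with exponent $3C_F/(16\pi^2\beta_0)=-\eta(1-\xi)$. Hence $Q^4A$ is of type

$$
e_A=1-\eta(1-\xi)+e_T=\begin{cases}N_C^{-2}&\text{for }\alpha_*=\alpha_0,\\ N_C^{-2}+\eta\,\xi&\text{for }\alpha_*=0.\end{cases}\tag{32}
$$

In the first case the number of flavors has cancelled, and the exponent is positive for every finite $N_C$.

We apply Section 2.3 to $F=A$, for which all terms of (14) vanish, and to $F=k^2A$, whose spectral function is $s\rho_A(s)$. For $e_A>0$ this gives

$$
\lim_{\Lambda\to\infty}\int_{-0}^\infty ds\,\rho_A(s)\,e^{-\omega/\Lambda}=0,\qquad \lim_{\Lambda\to\infty}\int_{-0}^\infty ds\;s\,\rho_A(s)\,e^{-\omega/\Lambda}=0.\tag{33}
$$

In QCD, both relations hold for $N_F\le10$ and all $\alpha\ge0$. The first corresponds to the known relation [2,3,7]. Conditions on higher moments have been imposed as a regularization in a quark model [12], and studied by matching to the operator product expansion at fixed order [13]. The second relation in (33) is exact. It depends on the sign of $e_A$, which is not visible at fixed order.

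If $e_A<0$, then $\xi<0$, and all exponents with $n\ge1$ are positive because $e_A+\nu=N_C^{-2}+(1-\eta)\nu$. Unless $e_A$ is an integer, the second relation therefore persists with the weight (20). In QCD this covers $11\le N_F\le14$, if a condensate exists there.

Equation (33) implies that *a non-zero measure $\rho_A$ changes sign at least twice*. Otherwise $(s-s_0)\rho_A$ would have a fixed sign for some $s_0$. By (33) and monotone convergence, this product would vanish. Then $\rho_A$ would be a multiple of $\delta(s-s_0)$, which the first relation excludes.

## 4 Ghost Propagator

The one-loop coefficient of the ghost anomalous dimension is $-N_C(3-\alpha)/(64\pi^2)$. By (10), the function $R_c$ is of type

$$
e_c=\frac{(3-\alpha_*)(1-\xi)}{6}=\begin{cases}\frac12-\xi&\text{for }\alpha_*=\alpha_0,\\[2pt] \frac12(1-\xi)&\text{for }\alpha_*=0.\end{cases}\tag{34}
$$

For $e_c>0$, Eq. (21) gives the superconvergence relation of [3]. For $N_F=N_C$ and $\alpha>0$ we have $e_c=0$, and the spectral integral equals the finite limit of $R_c$.

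There remains the case $N_F<N_C$, $\alpha>0$, where $-\frac12<e_c<0$ and the ordinary integral diverges. The next exponents are $e_c+\xi=\frac12$ and $e_c+1$, so there is no constant term. Consequently,

$$
\lim_{\Lambda\to\infty}\int_{-0}^\infty ds\,\rho_c(s)\,K^{(e_c)}_\Lambda(s)=0\qquad(N_F<N_C,\ \alpha>0).\tag{35}
$$

For the pure gauge theory, $e_c=-\frac1{11}$.

## 5 Summary

The table lists, for $N_C=3$, the sum rules obtained here in addition to those of [1–3]. The type $e_0$ and the ratio $\xi=(39-4N_F)/(66-4N_F)$ determine the weight through (19) and (20).

| Integrand | Range | Type $e_0$ | Value |
|---|---|---|---|
| $\rho$ | $10\le N_F\le16$, $\alpha>\alpha_0$ | $\xi$ | $9\alpha/(39-4N_F)$ |
| $\rho(s;\alpha)-c\,\rho(s;0)$ | $10\le N_F\le16$, $\alpha>\alpha_0$ | $0$ | $9\alpha/(39-4N_F)$ |
| $\rho_B$ | $N_F\le9$, $\alpha>0$ | $-8\xi/9$ | $0$ |
| $s\,\rho_A$ | $N_F\le9$, $\alpha>0$ | $1/9$ | $0$ |
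| $s\,\rho_A$ | $N_F\le9$, $\alpha=0$, or $10\le N_F\le14$, $\alpha>\alpha_0$ | $1-12/(33-2N_F)$ | $0$ |
| $\rho_c$ | $N_F\le2$, $\alpha>0$ | $\frac12-\xi$ | $0$ |

Together with the earlier cases, these give a sum rule for each of $D$, $B$ and $D_c$, for every asymptotically free number of flavors and every $\alpha\ge0$. All of them follow from (I) and (II), supplemented by (III) for $\rho_A$. All hold with an error below any prescribed inverse power of $\ln\Lambda$.

The value $N_F=\frac{13}{4}N_C$ thus marks the point where the gluon spectral integral ceases to converge, while its value $\alpha/\alpha_0$ persists on both sides. Beyond this point the weights change sign. Equation (22) therefore does not exclude a positive spectral function for $N_F\ge10$, and it does not extend the confinement arguments of [14] to these theories.

We have not treated $\xi=0$, nor gauge parameters outside the weak coupling basin of Section 2.2. For negative integer $\xi$, the gluon sum rule is obtained only in the form (25). Integer values of $\xi$ require $N_C$ to be a multiple of four.
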